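\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bth}{\bar\theta}
\newcommand{\ul}{\mathrm{ul}}
\allowdisplaybreaks
\begin{document}

\title[Regularity from a single time slice for supercritical SQG]{Regularity from a single time slice and blow-up of critical norms for the surface quasi-geostrophic equation in the supercritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced surface quasi-geostrophic equation with dissipation $\Lambda^\gamma$, for every $0<\gamma<1$ and data of arbitrary size. We show that regularity near a given time is determined by the solution at that time alone. If the profile is small in the scale invariant sense at most dyadic scales, then the solution is regular on a two-sided time interval. No critical bound is assumed at any other time. It follows that at a blow-up time $T^*$ the profile cannot belong to the closure of the smooth functions in $C^{1-\gamma}$, and that the $B^{1-\gamma}_{\infty,q}$ norm is at least $c|\log(T^*-t)|^{1/q}$ for all $t$ near $T^*$. This gives the analogue of the Escauriaza--Seregin--\v{S}ver\'ak theorem in all critical Besov spaces with $q<\infty$, with the rate predicted by scaling. The main tool is a localized backward estimate, based on the two quadratic invariants of the inviscid equation.
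\end{abstract}

\maketitle

\section{Introduction and main results}

The surface quasi-geostrophic (SQG) equation describes the temperature on the boundary of a rotating stratified fluid. It is also a standard two-dimensional testing ground for the regularity problem for the Navier--Stokes equations. We consider it on $\bT^2=\bR^2/2\pi\mathbb{Z}^2$, in the form
\begin{equation}\label{sqg}
\partial_t\theta+R^\perp\theta\cdot\nabla\theta+\Lambda^\gamma\theta=f,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, $R^\perp=\nabla^\perp\Lambda^{-1}$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Smooth solutions are global when $\gamma=1$ \cite{CaV,KNV,CV}, and also when the dissipation is weakened by a small power of a logarithm \cite{DKSV,BD}. In the supercritical range $0<\gamma<1$, which is our subject, the question is open.

The equation is invariant under $\theta\mapsto\ell^{\gamma-1}\theta(\ell^\gamma t,\ell x)$. The corresponding critical spaces include
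\[
H^{2-\gamma}\subset W^{1,2/\gamma}\subset B^{1-\gamma}_{\infty,q}\subset C^{1-\gamma},\qquad 2/\gamma\le q<\infty.
\]
Local well-posedness holds in $H^{2-\gamma}$ \cite{Mi,Ju}; see \cite{Ku} for a recent account. However, the existence time given by this theory depends on the profile of the data, and not just on its norm. The known regularity criteria therefore ask for more than a bounded critical norm. Chae \cite{Ch} assumes $\nabla\theta\in L^r_tL^p_x$ with $2/p+\gamma/r\le\gamma$ and $p>2/\gamma$. Constantin and Wu \cite{CW} assume a bound in $C^\alpha$ with $\alpha>1-\gamma$. Dong and Pavlovi\'c \cite{DP} reach the exponent $1-\gamma$, assuming continuity in time with values in $C^{1-\gamma}$. The same obstruction appears in the work of Bulut and Dong \cite{BD} on nonlinear instability for \eqref{sqg}. There, the uniform bounds on higher norms require the perturbation to stay \emph{small} in $H^{2-\gamma}$ \cite[Proposition 2.5]{BD}.

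For the three-dimensional Navier--Stokes equations, Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS} proved that a bound in $L^\infty_tL^3_x$ prevents blow-up. Seregin \cite{Se} showed that a bound along a sequence of times suffices, and these results were extended to the critical Besov spaces $\dot B^{-1+3/p}_{p,q}$ with $3<p,q<\infty$ in \cite{GKP,Al}. Tao \cite{Ta} obtained a triple logarithmic rate, and Barker and Prange \cite{BP} a logarithmic rate under a Type I hypothesis. All of these works rely on Carleman inequalities for the heat operator. To our knowledge, no result of this kind was available for \eqref{sqg} with $\gamma<1$.

In this paper we prove such a result, as a consequence of a stronger statement which involves only one time. Throughout, we fix
\[
0<\gamma<1,\qquad \alpha:=1-\gamma/2,
\]
so that $\alpha>\max(1/2,1-\gamma)$. We write $[\,\cdot\,]_\alpha$ for the $C^\alpha$ seminorm. The force $f$ is bounded and continuous from $[0,\infty)$ to $H^3$. A \emph{classical solution} is a solution in $C([0,T);H^3)\cap L^2_{\rm loc}([0,T);H^{3+\gamma/2})$, and $T^*$ denotes its lifespan. With $\Delta_j$, $j\ge0$, the Littlewood--Paley projections, the scale invariant size of a function $g$ at frequency $2^j$ is
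\[
c_j(g):=2^{(1-\gamma)j}\|\Delta_jg\|_{L^\infty}.
\]
Thus the $B^{1-\gamma}_{\infty,q}$ norm of $g$ is the $\ell^q$ norm of $(c_j(g))_j$. Given a threshold $\varepsilon_0>0$, put
\[
S_J(g):=\sum_{j=0}^J\log_2^+\big(c_j(g)/\varepsilon_0\big).
\]

\begin{theorem}\label{thm1}
There are $\varepsilon_0\in(0,1)$ and $C_0>0$, depending only on $\gamma$, with the following property. Let $\theta$ be a classical solution of \eqref{sqg}, let $0<t_0<T^*$, and let
\[
\Gamma\ge 2+t_0^{-1}+\sup_{t\le t_0}\|\theta(t)\|_{L^\infty}+\sup_t\|f(t)\|_{H^3}.
\]
Suppose that for one integer $J\ge C_0\log\Gamma$ we have
\begin{equation}\label{hyp}
S_J(\theta(t_0))\le\varepsilon_0J.
\end{equation}
Then $T^*>t_0+2^{-\gamma J}$, and $[\theta(t)]_\alpha\le 2^{\gamma J/2}$ whenever $|t-t_0|\le2^{-\gamma J}$.
\end{theorem}

The quantity $\Gamma$ is controlled a priori, by the maximum principle. Hypothesis \eqref{hyp} concerns finitely many Fourier coefficients at a single time. It says nothing about higher frequencies, and it allows individual $c_j$ to be as large as a small power of $2^J$. Our second theorem draws the consequences for a possible singularity.

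\begin{theorem}\label{thm2}
Let $\theta$ be a classical solution of \eqref{sqg} with $T^*<\infty$.
\begin{enumerate}
\item[(i)] The weak limit $\theta(T^*)$ exists, and $S_J(\theta(T^*))\ge\varepsilon_0J$ for all large $J$. In particular $\limsup_jc_j(\theta(T^*))\ge\varepsilon_0$, so that $\theta(T^*)$ is not in the closure of $C^\infty$ in $C^{1-\gamma}$.
\item[(ii)] There is $c=c(\gamma)>0$ such that for all $1\le q<\infty$ and all $t$ sufficiently close to $T^*$,
\[
\|\theta(t)\|_{B^{1-\gamma}_{\infty,q}}\ge c\,|\log(T^*-t)|^{1/q}.
\]
\end{enumerate}
\end{theorem}

By embedding, (ii) holds in $B^{1-\gamma+2/p}_{p,q}$ for all $1\le p\le\infty$. In particular,
\[
\|\theta(t)\|_{H^{2-\gamma}}\gtrsim|\log(T^*-t)|^{1/2},\qquad
\|\theta(t)\|_{W^{1,2/\gamma}}\gtrsim|\log(T^*-t)|^{\gamma/2}.
\]
These are the rates of a self-similar solution with $c_j\sim1$ for $2^{\gamma j}\le(T^*-t)^{-1}$, should one exist. In contrast with the Navier--Stokes results quoted above, the case $p=\infty$ is included, no Type I hypothesis is needed for the rate, and part (i) assumes nothing about the solution before time $T^*$.

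We also obtain uniform bounds of the type used in \cite{BD}, without smallness.

\begin{corollary}\label{cor}
If a classical solution satisfies $\sup_{t<T^*}\|\theta(t)\|_{H^{2-\gamma}}\le M$, then $T^*=\infty$ and $\sup_{t\ge2}\|\theta(t)\|_{H^3}\le Ce^{CM^2}$, where $C$ depends only on $\gamma$ and $f$.
\end{corollary}

Finally, the criterion applies to weak solutions. Given $\theta_0\in L^\infty$, let $\theta^\varsigma$ solve \eqref{sqg} with the term $-\varsigma\Delta\theta$ added on the left and with data $\theta_0$. This equation is subcritical, and $\theta^\varsigma$ is classical for all $t>0$. A \emph{vanishing viscosity solution} is a limit of $\theta^\varsigma$ along a sequence $\varsigma\to0$, weakly in $L^2$ at every time.

\begin{theorem}\label{thm3}
Let $\theta$ be a vanishing viscosity solution and let $t_0>0$. Then $\theta$ is bounded in $H^3$ on a neighborhood of $t_0$ if and only if $\liminf_JJ^{-1}S_J(\theta(t_0))<\varepsilon_0$. In particular, for any $q<\infty$, the regular times of $\theta$ are exactly the times at which $\theta(t)\in B^{1-\gamma}_{\infty,q}$.
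\end{theorem}

These results do not decide whether singularities occur. They also leave open the case $q=\infty$, that is, whether a bound of arbitrary size in $L^\infty_tC^{1-\gamma}$ prevents blow-up.

We now describe the method. The nonlinearity conserves both $\|\theta\|_{L^2}^2$ and the Hamiltonian $\|\Lambda^{-1/2}\theta\|_{L^2}^2$. Hence, for $f=0$, mean-zero $\theta$ and any $K>0$, the quantity $Q=\|\theta\|_{L^2}^2-K\|\Lambda^{-1/2}\theta\|_{L^2}^2$ satisfies $Q'\le-2K^\gamma Q$, however large the solution is. This is the monotonicity of the Dirichlet quotient, known for the two-dimensional Navier--Stokes equations from Foias and Saut \cite{FS}; see also \cite{CFKM}. It gives control of high frequencies forward in time, and then of low frequencies backward in time. We apply it to the difference between $\theta$ and a regular comparison solution, issued backward from the low frequencies of $\theta(t_0)$. The cubic terms still cancel in both identities.

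To reach H\"older spaces, the argument has to be localized. A difference of amplitude $M$ can be localized only to regions of size at least $M$, in units of the dissipative length. Passing from an $L^2$ average over such a region to a pointwise bound costs a factor $M$. In two dimensions these two effects balance exactly, and an iteration over scales closes. The pointwise steps use the nonlinear lower bounds of Constantin and Vicol \cite{CV}. The last step is a variant of the eventual regularization arguments of Kiselev \cite{Ki} and of Coti Zelati and Vicol \cite{CZV}, which were adapted to forced equations in \cite{BD}.

We end with the notation and the plan. Periodic functions, of any period, are regarded as functions on $\bR^2$, and no constant depends on the period. Unless otherwise indicated, $C$ and $c$ depend only on $\gamma$. We fix a smooth radial cutoff $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. We set $P_K=\chi(D/K)$, $\Delta_0=P_1$ and $\Delta_j=P_{2^j}-P_{2^{j-1}}$. Also $\delta_hg=g(\cdot+h)-g$, and $\|g\|_{L^p_\ul}$ is the supremum of the $L^p$ norms of $g$ over unit squares. All squares have sides parallel to the axes. Section \ref{sec2} collects the forward regularity estimates. Section \ref{sec3} contains the backward estimate. Theorem \ref{thm1} is proved in Section \ref{sec4}, and the remaining statements in Section \ref{sec5}.

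\section{Local theory and small oscillation regularity for supercritical SQG}\label{sec2}

Classical solutions exist locally for data in $H^3$, and can be continued as long as their $H^3$ norm is bounded. They obey the maximum principle $\|\theta(t)\|_{L^\infty}\le\|\theta(0)\|_{L^\infty}+\int_0^t\|f\|_{L^\infty}$ \cite{CC}. We first recall the subcritical regularity criterion of \cite{CW} in quantitative form.

\begin{lemma}\label{lem-H3}
Let $\theta$ be a classical solution on $\bT^2$, with $\|\theta\|_{L^\infty}+[\theta]_\alpha+\|f\|_{H^3}\le L$ on $(t_1,t_2)$. Then $\|\theta(t)\|_{H^3}\le C(1+L+(t-t_1)^{-1})^C$ on this interval.
\end{lemma}

\begin{proof}
Put $u=R^\perp\theta$. By the paraproduct decomposition (see \cite[Chapter 2]{BCD}), the $\ell^2$ norm of the sequence $2^{(3-\gamma/2)j}\|[\Delta_j,u\cdot\nabla]\theta\|_{L^2}$ is at most $C[\theta]_\alpha\|\theta\|_{H^3}$. Hence $y=\|\theta\|_{H^3}^2$ satisfies
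\[
y'+c\|\theta\|^2_{H^{3+\gamma/2}}\le C(1+L^2)y+CL^2.
\]
By interpolation, $\|\theta\|^2_{H^{3+\gamma/2}}\ge cL^{-\gamma/3}y^{1+\gamma/6}$, and the claim follows.
\end{proof}

The next lemma turns small oscillation at unit scale into H\"older continuity.

\begin{lemma}\label{lem-osc}
There is $\mu_0=\mu_0(\gamma)>0$ with the following property. Let $\theta$ be a periodic classical solution on $[0,T)$ such that $[f(t)]_\alpha\le\mu_0$ for all $t$ and
\[
|\delta_h\theta(0,x)|\le\mu_0(1+|h|^\alpha)\qquad\text{for all }x,h.
\]
Then $[\theta(t)]_\alpha\le1$ for all $t\in[1/2,2]$ with $t<T$.
\end{lemma}

\begin{proof}
For small constants $\mu,\zeta_0\in(0,e^{-4})$ and $0\le t\le2$, define
\[
\Omega(t,h)=\mu e^{2t}\big(\zeta(t)^2+|h|^2\big)^{\alpha/2},\qquad \zeta(t)=\zeta_0(1-2t)_+^{1/\gamma}.
\]
Note that $\Omega(t,sh)\le s^\alpha\Omega(t,h)$ for $s\ge1$. We take $\mu_0\le\mu$ so small that $|\delta_h\theta(0)|\le\Omega(0,h)/2$. It suffices to show that $\delta_h\theta<\Omega$ for $h\ne0$ at all times $t\le2$.

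The ratio $\delta_h\theta/\Omega$ tends to zero as $h\to0$ and as $|h|\to\infty$, locally uniformly in time. So if the claim fails, the ratio reaches $1$ for the first time at some $(t,x,h)$ with $h\ne0$. At this time $|\delta_y\theta|\le\Omega(y)$ for all $y$. Put
\[
w(y)=\delta_h\theta(x)-\delta_h\theta(x+y)\ge0,\qquad \cD=\Lambda^\gamma\delta_h\theta(x)=c_\gamma\int\frac{w(y)}{|y|^{2+\gamma}}\,dy.
\]
With $u=R^\perp\theta$, the equation for $\delta_h\theta$ and the optimality conditions give
\begin{equation}\label{touch}
\partial_t\Omega+\cD\le|\delta_hu(x)|\,|\nabla_h\Omega|+|\delta_hf(x)|.
\end{equation}

Let $k\ge0$ be a smooth function of integral one supported in the unit ball. Put $k_R=R^{-2}k(\cdot/R)$, where $R=L_1|h|$ and $L_1\ge1$. Then
\[
\Big|\int k_R(y)\delta_h\theta(x+y)\,dy\Big|=\Big|\int\big(k_R(y-h)-k_R(y)\big)\delta_y\theta(x)\,dy\Big|\le CL_1^{\alpha-1}\Omega(h).
\]
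For $L_1$ large, this yields
\begin{equation}\label{lower}
\cD\ge cR^{-\gamma}\int k_Rw\ge c|h|^{-\gamma}\Omega(h).
\end{equation}

Next we estimate $\delta_hu(x)=R^\perp\delta_h\theta(x)$. We split the Riesz kernel with the cutoff $\chi(y/4|h|)$. In the outer part we move the difference onto the kernel, and obtain the bound $C|h|\int_{|y|>2|h|}\Omega(y)|y|^{-3}dy\le C\Omega(h)$. The inner kernel is odd, so its contribution is at most $C\int_{|y|<8|h|}w(y)|y|^{-2}dy$. Let $s=\min(1,|h|)$. The region $|y|<s$ contributes at most $Cs^\gamma\cD$. In the remaining region we use $w(y)\le2\Omega(y)$, and get at most $C\Omega(h)$. Thus $|\delta_hu|\le C(s^\gamma\cD+\Omega)$. Since $|\nabla_h\Omega|\le C\mu|h|^{-\gamma/2}$, \eqref{lower} gives
\[
|\delta_hu|\,|\nabla_h\Omega|\le C\mu(\cD+\Omega).
\]

Finally $|\delta_hf|\le\Omega$, and $|\zeta'|=2\gamma^{-1}\zeta_0^\gamma\zeta^{1-\gamma}$. Therefore
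\[
\partial_t\Omega\ge2\Omega-C\zeta_0^\gamma|h|^{-\gamma}\Omega\ge2\Omega-\cD/2
\]
if $\zeta_0$ is small. For $\mu$ small, these bounds contradict \eqref{touch}.
\end{proof}

We will localize with the weight
\[
\omega(x)=\langle x\rangle^{-1-\gamma/2},\qquad \sigma=\nabla\omega/\omega .
\]
Note that $\omega\in L^2(\bR^2)$ and $|\nabla^j\sigma|\le C_j\langle x\rangle^{-1-j}$. An operator has \emph{order} $k$ if it maps $H^s(\bR^2)$ to $H^{s-k}(\bR^2)$ for all $s$. For a Fourier multiplier $p(D)$ with symbol in $S^k$, the pseudodifferential calculus \cite[Chapter 18]{Ho} shows that
\begin{equation}\label{conj}
\omega\,p(D)\,\omega^{-1}-p(D)\quad\text{has order }k-1.
\end{equation}

\begin{lemma}\label{lem-wt}
The following hold on $\bR^2$.
\begin{enumerate}
\item[(a)] The operator $\mathcal C=\Lambda^\gamma-\omega\Lambda^\gamma\omega^{-1}$ is bounded on $L^2$ and on $H^{-1/2}$.
\item[(b)] If $g$ is bounded and $\hat g=0$ on $\{|\xi|<K\}$, where $K\ge1$, then $\|\omega g\|_{H^{-1/2}}\le CK^{-1/2}\|\omega g\|_{L^2}$.
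\item[(c)] For $4\le p<\infty$ we have $\int|b|V^2\le C_p\|b\|_{L^p_\ul}\|V\|^2_{H^{1/p}}$. Moreover $\|bV\|_{L^2}\le C\|b\|_{L^4_\ul}\|V\|_{H^{1/2}}$ and $\|bV\|_{H^{1/2}}\le C\|b\|_{C^\alpha}\|V\|_{H^{1/2}}$.
\item[(d)] If $b$ is bounded, Lipschitz and divergence free, and $V\in H^1$, then
\[
|\langle b\cdot\nabla V,\langle D\rangle^{-1}V\rangle|\le C\|\nabla b\|_{L^\infty}\|V\|^2_{H^{-1/2}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{conj}, the part $\Lambda^\gamma(1-P_1)$ contributes an operator of order $\gamma-1<0$. The kernel $k$ of $\Lambda^\gamma P_1$ satisfies $|k|\le C\omega^2$, and so $|k|*\omega^2\le C\omega^2$. By the Cauchy--Schwarz inequality, $\omega\Lambda^\gamma P_1\omega^{-1}$ is bounded on $L^2$. Writing $P_1=P_1P_2$ and using \eqref{conj} for $P_2$, we see that it also maps $H^{-1/2}$ to $L^2$. The same is true of $\Lambda^\gamma P_1$.

(b) By \eqref{conj}, $\|\omega g\|_{H^{-1/2}}\le C\|\omega\langle D\rangle^{-1/2}g\|_{L^2}$. We have $\langle D\rangle^{-1/2}g=k*g$, where $k$ is the kernel of $\langle D\rangle^{-1/2}(1-P_{K/2})$, and $\int|k|\langle y\rangle^2dy\le CK^{-1/2}$. It remains to use $\omega(x)\le C\langle y\rangle^2\omega(x-y)$.

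(c) The first two bounds follow from the H\"older and Sobolev inequalities on unit squares, by summation. The third is the usual product estimate, valid because $\alpha>1/2$.

(d) We use an extension argument, as in \cite{Du}. Put $\Psi(x,s)=e^{-s\langle D\rangle}\langle D\rangle^{-1}V$ for $s>0$. Then $\int V\Phi(\cdot,0)\,dx=\iint(\nabla_{x,s}\Psi\cdot\nabla_{x,s}\Phi+\Psi\Phi)\,dx\,ds$ for every $\Phi\in H^1(\bR^3_+)$. The choice $\Phi=\Psi$ gives $\|V\|^2_{H^{-1/2}}$. The choice $\Phi=b\cdot\nabla_x\Psi$ gives $\iint\partial_i\Psi\,\partial_ib_j\,\partial_j\Psi$, since $b$ is divergence free. The claim follows.
\end{proof}

\section{Backward improvement of oscillation for supercritical SQG}\label{sec3}

In this section the dissipative length and time are normalized to one, and $N$ is the length on which we localize. We write
\[
\langle z\rangle_N:=\sup\Big\{\Big(N^{-2}\int_Qz^2\Big)^{1/2}:Q\text{ a square of side }N\Big\}.
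\]

\begin{proposition}\label{prop}
For each $\vartheta\in(0,1)$ there are powers of two $\kappa\ge2^{1/\gamma}$ and $N_0\ge1$, and numbers $\eta_0,\epsilon_1\in(0,1)$, all depending only on $\gamma$ and $\vartheta$, with the following property. Let
\begin{equation}\label{adm}
0<\eta\le\eta_0,\qquad N\ge N_0,\qquad A\ge\eta,\qquad M\le\eta N,\qquad AM\le\eta^2N.
\end{equation}
Let $\theta$ be a periodic classical solution on $[-1,0]$. Suppose that at each time $\theta=\phi+z$, where $\phi$ and $z$ are periodic and
\begin{equation}\label{dec}
[\phi]_\alpha\le\eta,\qquad\langle z\rangle_N\le A,\qquad\|z\|_{L^\infty}\le M.
\end{equation}
Suppose also that
\begin{equation}\label{good}
[P_\kappa\theta(0)]_\alpha\le\epsilon_1\eta,\qquad\sup_t\,[f(t)]_\alpha\le\epsilon_1\eta.
\end{equation}
Then at each time in $[-1/16,0]$ we have $\theta=\bth+v$, where $\bth$ and $v$ are periodic and
\[
[\bth]_\alpha\le\eta,\qquad\langle v\rangle_N\le\vartheta A,\qquad\|v\|_{L^\infty}\le\vartheta AN.
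\]
\end{proposition}

The proof occupies the rest of the section. We will choose, in this order, a large number $\lambda\ge2$, a large power of two $\kappa\ge\lambda^{1/\gamma}$, and a small number $\tau>0$. We then take $\eta_0=\tau$, choose $N_0$ with $N_0^{-\gamma}\le\tau$, and choose $\epsilon_1$ small in terms of $\kappa$ and $\tau$. Subscripts on constants indicate dependence on these parameters.

It is convenient to make $N$ the unit of length. We replace $\theta$, $\phi$, $z$ and $f$ by $N^{-1}\theta(t,Nx)$, and so on, keeping the same names. The equation becomes
\[
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\gamma\theta=f,\qquad u=R^\perp\theta,\qquad\nu=N^{-\gamma}\le\tau.
\]
Put $B=A/N$, $K=\kappa N$ and $P=P_K$. By \eqref{adm}, \eqref{dec} and interpolation between $p=4$ and $p=\infty$,
\begin{equation}\label{dec2}
[\phi]_\alpha\le\eta N^{\alpha-1},\qquad\|z\|_{L^2_\ul}\le B,\qquad\|z\|_{L^p_\ul}\le\eta N^{-2/p}\quad(4\le p\le\infty).
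\end{equation}
We also have $\eta/N\le B$. By \eqref{good}, both $[P\theta(0)]_\alpha$ and $[f]_\alpha$ are at most $\epsilon_1\eta N^{\alpha-1}$.

\subsection*{The comparison solution}

Set
\[
m=\langle D\rangle^{-1},\qquad U=\nabla^\perp m,\qquad a=(R^\perp-U)\theta.
\]
The kernel of $U$ is an odd Calder\'on--Zygmund kernel, bounded by $C|y|^{-2}\langle y\rangle^{-10}$. Hence $U$ is bounded on $L^p_\ul$ for $1<p<\infty$, and $\|Ug\|_{C^\alpha}\le C[g]_\alpha$.

Consider the homogeneous dyadic block at frequency $2^j$, $j\in\mathbb Z$. On this block, the operator $\nabla(R^\perp-U)$ has norm at most $C2^{-|j|}$ in $L^\infty$. By \eqref{dec2}, the corresponding block of $\theta$ is bounded by $C\eta(1+2^{-j\alpha})$. Since $\alpha<1$, summation gives
\begin{equation}\label{abound}
\|\nabla a\|_{L^\infty}+[\nabla a]_\alpha\le C\eta.
\end{equation}

We define $\bth$ by solving, backward in time,
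\begin{equation}\label{comp}
\partial_t\bth+\bar u\cdot\nabla\bth+\nu\Lambda^\gamma P\bth=Pf,\qquad\bar u=a+U\bth,\qquad\bth(0)=P\theta(0).
\end{equation}
Here $a$ is the large scale part of the \emph{true} velocity, and is treated as given. The operator $\nu\Lambda^\gamma P$ is convolution with a kernel of $L^1$ norm $C\kappa^\gamma$. So \eqref{comp} is a transport equation with a bounded perturbation, and it is locally solvable in $C^{1,\alpha}$ in either direction of time. Let
\[
Y=N^{1-\alpha}[\bth]_\alpha+N^{-\alpha}[\nabla\bth]_\alpha.
\]
By interpolation $\|\nabla\bth\|_{L^\infty}+\|\nabla U\bth\|_{L^\infty}\le CY$. Thus $\|\nabla\bar u\|_{L^\infty}\le C(\eta+Y)$ and $[\nabla\bar u]_\alpha\le C(\eta+Y)N^\alpha$. The H\"older estimates for the transport of $\bth$ and $\nabla\bth$, together with Bernstein's inequality, now give
\[
Y(t)\le C\kappa\epsilon_1\eta+C\int_t^0(\kappa^\gamma+\eta+Y)\,Y\,ds.
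\]
If $\epsilon_1$ is small, $\bth$ therefore exists on $[-1,0]$ and $Y\le C_\kappa\epsilon_1\eta$. We choose $\epsilon_1$ so that
\begin{equation}\label{Ybound}
Y\le\tau\eta.
\end{equation}
This gives the required bound for $[\bth]_\alpha$.

The difference $v=\theta-\bth$ satisfies $u=\bar u+Uv$ and
\begin{equation}\label{veq}
\partial_tv+u\cdot\nabla v+Uv\cdot\nabla\bth+\nu\Lambda^\gamma v=g,\qquad g=(1-P)(f-\nu\Lambda^\gamma\bth).
\end{equation}
The source is small:
\begin{equation}\label{gbound}
\|g\|_{L^\infty}\le CK^{-\alpha}[f]_\alpha+C\nu K^{\gamma-1-\alpha}[\nabla\bth]_\alpha\le C\tau\eta/N\le C\tau B.
\end{equation}

\subsection*{Equation for $V$ and associated bounds}

Fix a trajectory $x_*(t)$ of the vector field $a$, and replace $x$ by $x+x_*(t)$. This replaces $a$ by $a-a(t,0)$ and preserves all the bounds above. We may thus assume that $a(t,0)=0$, so that $\|a\cdot\sigma\|_{C^\alpha}\le C\eta$ by \eqref{abound}. The function $V=\omega v\in H^1(\bR^2)$ solves
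\begin{equation}\label{Veq}
\partial_tV+u\cdot\nabla V+\omega Uv\cdot\nabla\bth+\nu\Lambda^\gamma V=(u\cdot\sigma)V+\nu\mathcal CV+\omega g.
\end{equation}
We have
\[
u\cdot\sigma=(a+U\phi)\cdot\sigma+Uz\cdot\sigma,\qquad Uv=U(\phi-\bth)+Uz.
\]
Hence each of the functions $b=u\cdot\sigma$ and $b=Uv$ splits as $b=b_1+b_2$, with
\begin{equation}\label{split}
\|b_1\|_{C^\alpha}\le C\eta,\qquad\|b_2\|_{L^p_\ul}\le C_p\eta N^{-2/p}\quad(4\le p<\infty).
\end{equation}

Define
\[
\cE=\|V\|_{L^2}^2,\quad\cH=\langle V,mV\rangle=\|V\|^2_{H^{-1/2}},\quad
\cD_\cE=\nu\langle\Lambda^\gamma V,V\rangle,\quad\cD_\cH=\nu\langle\Lambda^\gamma V,mV\rangle.
\]
Put $k_1=\lambda^{1/\gamma}N$ and $K_1=\langle k_1\rangle$. Then $\nu k_1^\gamma=\lambda$ and $K_1\le2k_1\le2K$.

\begin{lemma}\label{lem-two}
On $[-1,0]$ we have
\begin{equation}\label{two}
|\cE'+2\cD_\cE|+K_1|\cH'+2\cD_\cH|\le e(t):=C_\lambda\tau\big(\cE+K_1\cH+\cD_\cE+B^2\big).
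\end{equation}
\end{lemma}

\begin{proof}
We first pair \eqref{Veq} with $V$. The transport term vanishes. By \eqref{conj}, $\|\omega Uv\|_{L^2}\le C\cE^{1/2}$. So the terms containing $\nabla\bth$, $\mathcal C$ and $b_1$ contribute at most $C\tau\cE$. By \eqref{gbound}, the source contributes at most $C\tau B\cE^{1/2}$. For $b_2$ we use Lemma \ref{lem-wt}(c) with $p=\max(4,2/\gamma)$. Since $2/p\le\gamma$,
\[
\int|b_2|V^2\le C\eta N^{-2/p}\|V\|^2_{H^{1/p}}\le C\eta(\cE+\cD_\cE).
\]
This proves the bound for $\cE$.

We next pair \eqref{Veq} with $mV$. If $T$ has order $-1$ and $b$ is as in \eqref{split}, then Lemma \ref{lem-wt}(c) gives
\begin{equation}\label{cubic}
|\langle V,b\,TV\rangle|\le C\eta\big(\cH+N^{-1/2}\cE^{1/2}\cH^{1/2}\big).
\end{equation}
After multiplication by $K_1$, the right side is at most $C_\lambda\tau(\cE+K_1\cH)$. This takes care of the term $(u\cdot\sigma)V$.

In the transport term we write $u=\bar u+Uv$. The contribution of $\bar u$ is at most $C\eta\cH$, by Lemma \ref{lem-wt}(d). The contribution of $Uv$ is $-\langle V,Uv\cdot\nabla mV\rangle$. By \eqref{conj}, $mV=\omega\,mv+SV$, where $S$ has order $-2$. Therefore
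\[
\nabla mV=\omega\nabla mv+TV,\qquad T=\sigma(m-S)+\nabla S,
\]
and $T$ has order $-1$. Now $Uv\cdot\nabla mv=\nabla^\perp mv\cdot\nabla mv=0$. What remains is $-\langle V,Uv\cdot TV\rangle$, which is covered by \eqref{cubic}.

For the term containing $\nabla\bth$, write $\omega Uv=\nabla^\perp mV+T'V$, where $T'$ has order $-1$. The leading part vanishes:
\[
\langle\nabla^\perp mV\cdot\nabla\bth,mV\rangle=\frac12\int\nabla^\perp(mV)^2\cdot\nabla\bth=0.
\]
The remainder is at most $C\|\nabla\bth\|_{L^\infty}\|V\|_{H^{-1}}^2\le C\eta\cH$.

Finally, $\nu|\langle\mathcal CV,mV\rangle|\le C\tau\cH$ by Lemma \ref{lem-wt}(a). By Lemma \ref{lem-wt}(b) and \eqref{gbound},
\[
K_1|\langle\omega g,mV\rangle|\le CK_1K^{-1/2}\tau B\,\cH^{1/2}\le C\tau B(K_1\cH)^{1/2}.\qedhere
\]
\end{proof}

\subsection*{A differential inequality for $\cE-K_1\cH$}

Let $Q=\cE-K_1\cH$ and $y=K_1\cH$. The symbols $\nu|\xi|^\gamma-\lambda$ and $1-K_1\langle\xi\rangle^{-1}$ have the same sign, so $\cD_\cE-K_1\cD_\cH\ge\lambda Q$. By considering $|\xi|\le k_1$ and $|\xi|>k_1$ separately, we also find
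\[
K_1\cD_\cH\le\lambda y+2\lambda\cE=3\lambda y+2\lambda Q.
\]
Hence \eqref{two} yields
\begin{equation}\label{cone}
Q'\le-2\lambda Q+e,\qquad-y'\le6\lambda y+4\lambda Q+e.
\end{equation}
We will integrate the first inequality forward from $t=-1$, and the second backward from $t=0$.

We begin with the data. The symbol of $Q$ is at most $1$, and is negative for $|\xi|<N$. Thus $Q\le C\sup_{|h|\le1/N}\|\delta_hV\|_{L^2}^2$. Write $\delta_hV=\omega(\cdot+h)\delta_hv+v\,\delta_h\omega$ and $v=(\phi-\bth)+z$. For $|h|\le1/N$ we have $\|\delta_hv\|_{L^2_\ul}\le CB$, by \eqref{dec2} and \eqref{Ybound}. Since $N^{-2}\le\tau$, it follows that
\begin{equation}\label{data1}
Q_+(-1)\le CB^2+C\tau\cE(-1).
\end{equation}
At the final time, $v(0)=(1-P)\phi+(1-P)z$, and so $\|v(0)\|_{L^2_\ul}\le CB$. By Lemma \ref{lem-wt}(b),
\begin{equation}\label{data2}
y(0)\le CK_1K^{-1}B^2\le C_\lambda\kappa^{-1}B^2.
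\end{equation}

Let
\[
X=\sup_{[-1,0]}(\cE+y)+\int_{-1}^0\cD_\cE\,dt<\infty,\qquad I_e=\int_{-1}^0e\,dt\le C_\lambda\tau(X+B^2).
\]
From \eqref{cone},
\begin{equation}\label{Qbound}
Q(t)\le e^{-2\lambda(t+1)}Q_+(-1)+I_e,
\end{equation}
and then
\begin{equation}\label{ybound}
y(t)\le e^{6\lambda|t|}\Big(y(0)+I_e+4\lambda|t|\sup_{[t,0]}Q_+\Big).
\end{equation}
We have $\cE=Q+y$ and $2\int\cD_\cE\le\cE(-1)+I_e$. Therefore
\[
X\le C_\lambda\big(Q_+(-1)+y(0)+I_e\big)\le C_\lambda(B^2+\tau X).
\]
For $\tau$ small this gives $X\le C_\lambda B^2$. Consequently $I_e\le C_\lambda\tau B^2$, and $Q_+(-1)\le CB^2$ by \eqref{data1}.

Now restrict to $t\in[-1/8,0]$. There the forward decay $e^{-7\lambda/4}$ in \eqref{Qbound} outweighs the backward growth $e^{3\lambda/4}$ in \eqref{ybound}. Using \eqref{data2}, we obtain
\[
\cE(t)\le\big(C\lambda e^{-\lambda}+C_\lambda\kappa^{-1}+C_\lambda\tau\big)B^2.
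\]
The trajectory was arbitrary, and for each $t$ the point $x_*(t)$ can be any point of $\bR^2$. Thus, given $\vartheta_1\in(0,\vartheta)$, we may choose $\lambda$, then $\kappa$, then $\tau\le\vartheta_1$ so that
\begin{equation}\label{L2gain}
\|v(t)\|_{L^2_\ul}\le\vartheta_1B\qquad\text{for }-1/8\le t\le0.
\end{equation}
In the original variables this says $\langle v\rangle_N\le\vartheta_1A$.

\subsection*{The pointwise bound}

Let $Z(t)=\|v(t)\|_{L^\infty}$ and $\beta=\vartheta_1BN$. For $t\in[-1/8,0]$, let $x$ be a point where $|v(t)|$ is maximal. We may assume $v(t,x)=Z$, the other sign being identical. Put $\cD=\nu\Lambda^\gamma v(x)\ge0$.

We split the kernel of $U$ at $|y|=1/N$. In the inner part we subtract $v(x)$, and use $v(x)-v(x+y)\ge0$ and $|y|^{-2}\le\nu|y|^{-2-\gamma}$. In the outer part we use \eqref{L2gain} and the Cauchy--Schwarz inequality. This gives
\[
|Uv(x)|\le C\cD+C\beta.
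\]
For $r\le1/2$, \eqref{L2gain} also gives
\[
\cD\ge c\nu r^{-2-\gamma}\int_{|y|<r}\big(Z-v(x+y)\big)\,dy\ge c\nu r^{-\gamma}\Big(Z-\frac{C_1\beta}{Nr}\Big).
\]
If $Z\ge4C_1\beta$, we take $r=2C_1\beta/(NZ)$ and find $\cD\ge cZ^{1+\gamma}\beta^{-\gamma}$.

Recall that $\|\nabla\bth\|_{L^\infty}\le C\tau$ and $\|g\|_{L^\infty}\le C\beta$. For small $\tau$, equation \eqref{veq} therefore implies
\[
Z'\le-cZ^{1+\gamma}\beta^{-\gamma}+C\beta
\]
at almost every time at which $Z\ge4C_1\beta$. It follows that $Z\le C\beta$ on $[-1/16,0]$, whatever the value of $Z(-1/8)$. In the original variables, $\|v\|_{L^\infty}\le C\vartheta_1AN$. Taking $\vartheta_1=\vartheta/C$ completes the proof of Proposition \ref{prop}.\qed

\section{Proof of Theorem \ref{thm1}: regularity from a single time slice}\label{sec4}

We iterate Proposition \ref{prop} over a geometric sequence of scales. At the scales where \eqref{good} fails we lose a fixed factor, and \eqref{hyp} ensures that there are few of them.

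Fix $r=2^{-j_0}$, with $j_0\in\mathbb N$ and $r^\gamma\le1/16$. Put $G=4/r$ and $n_1=2\log_2G$. Apply Proposition \ref{prop} with $\vartheta=G^{-3}$ to obtain $\kappa,N_0,\eta_0,\epsilon_1$. Then fix $\eta\le\eta_0$ with $2\eta N_0\le\mu_0$, where $\mu_0$ comes from Lemma \ref{lem-osc}. All of these constants depend only on $\gamma$.

Let $\ell_0\le1$ be the largest power of two such that $\ell_0^\gamma\le t_0/2$ and $\ell_0^{3\gamma/2}\sup_t[f]_\alpha\le\epsilon_1\eta$. Then $\log(1/\ell_0)\le C\log\Gamma$. Set $\ell_i=r^i\ell_0$ and
\[
\theta_i(t,x)=\ell_i^{\gamma-1}\theta(t_0+\ell_i^\gamma t,\ell_ix).
\]
Each $\theta_i$ solves \eqref{sqg} with a force that satisfies the second condition in \eqref{good}. We call the index $i$ \emph{good} if $[P_\kappa\theta_i(0)]_\alpha\le\epsilon_1\eta$, and \emph{bad} otherwise.

For integers $0\le k\le n$, we say that $\theta_i$ is in the \emph{state} $(k,n)$ if, at each time in $[-1,0]$, it has a decomposition \eqref{dec} with
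\[
N=2^nN_0,\qquad A=\eta G^k,\qquad M=\eta NG^{-k}.
\]
These values satisfy \eqref{adm}.

\begin{lemma}\label{lem-step}
Let $\theta_i$ be in the state $(k,n)$. Then $\theta_{i+1}$ is in the state $(k+1,n+n_1)$. If $i$ is good and $n\ge1$, then $\theta_{i+1}$ is also in the state $((k-1)_+,n-1)$.
\end{lemma}

\begin{proof}
Passing from $\theta_i$ to $\theta_{i+1}$ uses only times in $[-1/16,0]$. It multiplies $C^\alpha$ seminorms by $r^{\gamma/2}<1$, amplitudes by $r^{\gamma-1}\le G/4$, and lengths by $1/r=G/4$. Note also that $\langle z\rangle_{N'}\le\langle z\rangle_N$ if $N'$ is an integer multiple of $N$, and that $\langle z\rangle_{N'}\le(N/N')\langle z\rangle_N$ if $N'\le N$.

For the first claim we rescale the given decomposition. The new remainder $z'$ satisfies $\langle z'\rangle_{G^2N}\le GA$ and $\|z'\|_{L^\infty}\le GM=\eta(G^2N)G^{-k-1}$, as required.

For the second claim, let $\theta_i=\bth+v$ be given by Proposition \ref{prop}. Define
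\[
\tilde\phi=\min\big(\max(\bth,\phi-M),\phi+M\big),\qquad\tilde z=\theta_i-\tilde\phi.
\]
Then $[\tilde\phi]_\alpha\le\eta$. Since $\theta_i$ lies between $\phi-M$ and $\phi+M$, we have $|\tilde z|\le\min(|v|,2M)$. After rescaling, the remainder $z'$ satisfies
\[
\langle z'\rangle_{N/2}\le\frac G2\cdot\frac G4\,\vartheta A\le\eta G^{k-1}.
\]
If $k\ge1$, then $\|z'\|_{L^\infty}\le GM/2=\eta(N/2)G^{-(k-1)}$. If $k=0$, then $A=\eta$, and so $\|z'\|_{L^\infty}\le(G/4)\vartheta\eta N\le\eta N/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $k_0\ge0$ be the least integer with $\eta G^{k_0}\ge\ell_0^{\gamma-1}\Gamma$. Taking $\phi=0$, we see that the rescaled solution with $i=0$ is in the state $(k_0,n_0)$, where $n_0=k_0n_1\le C\log\Gamma$.

Define $J_i$ by $2^{J_i}=\kappa/\ell_i$, and let $I$ be the largest index with $J_I\le J$. If $C_0$ is large, then $I\ge J/(2j_0)$ and $I\ge2n_0$.

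We count the bad indices $i<I$. Write $c_j=c_j(\theta(t_0))$. By the Littlewood--Paley characterization of $C^\alpha$,
\[
[P_\kappa\theta_i(0)]_\alpha=\ell_i^{\gamma/2}[P_{2^{J_i}}\theta(t_0)]_\alpha\le C\kappa^{\gamma/2}\max_{j\le J_i}2^{-(J_i-j)\gamma/2}c_j.
\]
Choose $\varepsilon_0$ so small that $2C\kappa^{\gamma/2}\varepsilon_0\le\epsilon_1\eta$. Then for each bad $i$ there is $j\le J_i$ with
\[
\log_2(c_j/\varepsilon_0)>1+(J_i-j)\gamma/2.
\]
A given $j$ can serve for at most $(2/\gamma)\log_2^+(c_j/\varepsilon_0)$ indices $i$. By \eqref{hyp}, the number $n_b$ of bad indices $i<I$ is thus at most $2\varepsilon_0J/\gamma\le4j_0\varepsilon_0I/\gamma$. Decreasing $\varepsilon_0$, we may assume that $(n_1+1)n_b\le I/2$.

Now apply Lemma \ref{lem-step} repeatedly. We use its second claim at good indices and its first claim at bad ones, and we stop as soon as $n=0$. If the process had not stopped by the index $I$, the value of $n$ at that index would satisfy
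\[
0<n=n_0+n_1n_b-(I-n_b)\le0,
\]
which is absurd. Since $k\le n$ throughout, some $\theta_i$ with $i\le I$ is in the state $(0,0)$. In particular
\[
|\delta_h\theta_i(-1,x)|\le2\eta N_0+\eta|h|^\alpha\le\mu_0(1+|h|^\alpha).
\]

By Lemma \ref{lem-osc}, $[\theta_i(t)]_\alpha\le1$ for all $t\in[-1/2,1]$ within the lifespan of $\theta_i$. By Lemma \ref{lem-H3}, it follows that $T^*>t_0+\ell_i^\gamma$, and
\[
[\theta(t)]_\alpha\le\ell_i^{-\gamma/2}\qquad\text{for }|t-t_0|\le\ell_i^\gamma/2.
\]
Since $\ell_i\ge\kappa2^{-J}$ and $\kappa^\gamma\ge2$, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}: critical norms and weak solutions}\label{sec5}

For $q\ge1$ we have $\log_2^+x\le2x^q$, and hence
\begin{equation}\label{SJ}
S_J(g)\le2\varepsilon_0^{-q}\|g\|^q_{B^{1-\gamma}_{\infty,q}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
By the maximum principle, $\theta$ is bounded on $[0,T^*)\times\bT^2$. So a single value of $\Gamma$ serves for all $t_0\in[T^*/2,T^*)$. By \eqref{sqg}, each Fourier coefficient of $\theta$ is Lipschitz in time. Thus the weak limit $\theta(T^*)$ exists, and $S_J(\theta(t))\to S_J(\theta(T^*))$ as $t\to T^*$.

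Suppose that $S_J(\theta(T^*))<\varepsilon_0J$ for some $J\ge C_0\log\Gamma$. Then \eqref{hyp} holds at some $t_0>T^*-2^{-\gamma J}$, which contradicts Theorem \ref{thm1}. This proves the first assertion of (i). The others follow, because $c_j(g)\to0$ for every $g$ in the closure of $C^\infty$ in $C^{1-\gamma}$.

For (ii), let $J$ be the integer part of $\gamma^{-1}\log_2(1/(T^*-t))$. For $t$ near $T^*$ we have $J\ge C_0\log\Gamma$ and $t+2^{-\gamma J}\ge T^*$. So \eqref{hyp} fails at time $t$, and \eqref{SJ} gives $\|\theta(t)\|_{B^{1-\gamma}_{\infty,q}}\ge\varepsilon_0(\varepsilon_0J/2)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The space $H^{2-\gamma}$ embeds in $B^{1-\gamma}_{\infty,2}$ and in $L^\infty$. Theorem \ref{thm2}(ii) shows that $T^*=\infty$. By \eqref{SJ}, Theorem \ref{thm1} applies at every $t_0\ge1$ with $J\le C(1+M^2)$, where $C$ depends on $\gamma$ and $f$. Hence $[\theta(t)]_\alpha\le Ce^{CM^2}$ for $t\ge1$, and Lemma \ref{lem-H3} completes the proof.
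\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
If $\theta(t_0)\in H^3$, then $S_J(\theta(t_0))$ is bounded in $J$. Conversely, suppose that the lower limit is less than $\varepsilon_0$. The maximum principle gives a value of $\Gamma$ that works for all $\theta^\varsigma$. Fix $J\ge C_0\log\Gamma$ with $S_J(\theta(t_0))<\varepsilon_0J$. By weak convergence, $\theta^\varsigma(t_0)$ satisfies \eqref{hyp} for all small $\varsigma$ in the sequence. It suffices to show that the H\"older bound of Theorem \ref{thm1} holds for $\theta^\varsigma$ when $\varsigma$ is small. Indeed, Lemma \ref{lem-H3} then gives an $H^3$ bound near $t_0$ that is uniform in $\varsigma$, and this bound passes to the limit.

Lemmas \ref{lem-H3} and \ref{lem-osc} hold for all $\varsigma\ge0$, since the added term has a favorable sign in both proofs. For fixed $J$ and $\Gamma$, Section \ref{sec4} uses only finitely many scales and finitely many values of $N$. So we need only check that Proposition \ref{prop} persists when the rescaled viscosity, again denoted by $\varsigma$, is small in terms of $N$ and $\eta$. We may take the constants $\tau$ and $\vartheta_1$ in its proof to be small enough for both cases.

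Define $\bth$ by \eqref{comp} as before. Then replace it by $\bth_s=P_{1/s}\bth$, where $s=\varsigma^{1/2}\le1/(4K)$, and replace $\bar u$ by $a+U\bth_s$. The final value is unchanged, and the bounds on $\bth$ are preserved up to a constant. Equation \eqref{veq} acquires the term $-\varsigma\Delta v$ on the left, and on the right the source
\[
g'=P_{1/s}\big((a+U\bth)\cdot\nabla\bth\big)-(a+U\bth_s)\cdot\nabla\bth_s+\varsigma\Delta\bth_s.
\]
Since $a$, $U\bth$ and $\bth$ have bounded gradients, $\|g'\|_{L^\infty}\le C(s+\varsigma/s)=Cs$. For small $\varsigma$ this is at most $\tau BK^{-1/2}$. So $g'$ obeys the $L^\infty$ and $H^{-1/2}$ bounds that were used for $g$.

Put $\cD'=\varsigma\|\nabla V\|_{L^2}^2$. The viscous term satisfies
\[
\langle-\varsigma\omega\Delta v,V\rangle=\cD'+O(\varsigma\cE),\qquad
|\langle\varsigma\omega\Delta v,mV\rangle|\le C\varsigma\|V\|_{H^{1/2}}^2\le C\varsigma^{1/2}(\cE+\cD').
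\]
If $K_1\varsigma^{1/2}\le\tau$, then \eqref{two} therefore holds with $\cD_\cE+\cD'$ in place of $\cD_\cE$ on both sides. Since $\cD'\ge0$, the inequalities \eqref{cone} remain true, and so does \eqref{L2gain}. In the pointwise bound the viscous term has a favorable sign at the extremum. This proves the proposition for $\theta^\varsigma$, and with it the equivalence. The last assertion of the theorem follows from \eqref{SJ}.
\end{proof}

\end{document}
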